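\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}\newtheorem{example}[theorem]{Example}
\newcommand{\Z}{\mathbf Z}

\begin{document}

\title{The order of K\'alm\'an's monodromy,\\ from a linear recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of K\'alm\'an's theorem that his loop of Legendrian
$(p,q)$ torus knots acts with order $p+q$ on the non-commutative index $0$
contact homology. The crossings of the braid are the coefficients of a linear
recurrence, and the monodromy shifts this recurrence by one step. A single
matrix identity shows that the solutions have period $p+q$. A configuration
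of $p+q$ vectors with one special linear dependence rules out any shorter
period.
\end{abstract}

\section{Introduction}

We use the Chekanov--Eliashberg DGA \cite{Ch} in its original form: it is the
free non-commutative unital $\Z_2$--algebra on the crossings of a Lagrangian
diagram, and its differential counts admissible discs. All our knots have
rotation number $0$, so the index is an integer. Throughout, $p,q\ge2$ are
relatively prime and $N=p+q$.

Let $L$ be the Legendrian closure of the braid
$(\sigma_1\cdots\sigma_{q-1})^p$, a positive $(p,q)$ torus knot. Carrying the
first period of the braid around to the other end gives a loop $\Omega_{p,q}$
of Legendrian knots. Let $\mu_0$ be its monodromy on the index $0$ contact
homology $H=H_0(L)$. Our purpose is to reprove the main theorem of \cite{Ka},
which was published as part of \cite{Ka05}.

\begin{theorem}[K\'alm\'an]\label{thm:main}
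The automorphism $\mu_0$ of $H$ has order $p+q$.
\end{theorem}

Since $\Omega_{p,q}^{2p}$ is contractible through smooth knots and
$p+q\nmid2p$, the theorem and the homotopy invariance of monodromy give a loop
that is trivial smoothly but not through Legendrian knots \cite{Ka05}.

From \cite{Ka} we take only the objects that occur in the statement: the loop,
given as a sequence of Reidemeister moves, and the holonomy maps of such moves.
The latter are recalled in section \ref{sec:hol}. In section \ref{sec:discs} we
count all the discs we need with one sweep of a vertical line. Section
\ref{sec:aug} constructs an augmentation from a configuration of vectors, and
section \ref{sec:loop} describes the loop. In section \ref{sec:upper} we show
that $\mu_0^{N}$ is the identity. In section \ref{sec:lower} we find an orbit
of $\mu_0$ on which the augmentation vanishes exactly once in $N$ steps.

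The original proof classifies discs using Blank's theorem, follows each
generator through three families of polynomials, and evaluates a combinatorial
augmentation on an orbit in four separate cases. Later work supplies several
of our tools. Path matrices and their link with Gaussian elimination are from
\cite{Ka06}. Cutting discs along vertical lines is Sivek's method \cite{Si},
applied to braid closures by Gao, Shen and Weng \cite[section 3.2]{GSW}. The
formula for $\partial a_k$ below is a form of \cite[Theorem 3.7]{Ka} and of
their formula. The correspondence between polygons and periodic difference
equations, including the rescaling in Lemma \ref{lem:vectors}, is from
\cite{OST,MOST}.

That the loop should be a cyclic shift is also known; see
\cite{CG,GSW} and, for two strands, \cite{Hu}. Those works use commutative
moduli spaces, which do not by themselves give the upper bound in $H$. Closest
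to this note is the observation of Casals and Ng \cite{CN} that on another
diagram, the $(-1)$--closure of $(\sigma_1\cdots\sigma_{q-1})^{p+q}$, the
$(p+q)$th power of the loop is visibly the identity on the DGA. To deduce
Theorem \ref{thm:main} from this, one must also carry the loop through the
isotopy between the two diagrams, and show that no smaller power becomes
trivial in homology. Here we stay on the original diagram. The contributions
of this note are the derivation of the upper bound from the one identity
\eqref{eq:key}, and a lower bound that needs no case distinction.

\section{\boldmath Holonomy maps over $\Z_2$}\label{sec:hol}

The holonomy of a Reidemeister move is an index preserving DGA morphism that
induces an isomorphism in homology \cite{Ch,Ka05}. The monodromy of a loop is
the composite of these isomorphisms. We need only the following features of
the defining formulas, which are listed in \cite[section 2]{Ka}.
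\begin{itemize}
\item Move II sends each old crossing to itself plus a sum of words, each of
which contains the new crossing of higher index.
\item Move III fixes every crossing, except that one vertex of the triangle
may have the product of the other two added to it.
\item Move II$^{-1}$ fixes every crossing that survives it.
\end{itemize}

\section{Closures of positive braids}\label{sec:discs}

Let $\beta$ be a positive braid word on $q$ strands whose closure is a knot.
The Lagrangian diagram $\gamma_\beta$ of its Legendrian closure is obtained
from the front by Ng's resolution \cite{Ng}. Up to planar isotopy it is drawn
as follows, from left to right. First, $q$ nested \emph{left caps} create $2q$
horizontal strands. We name their positions $\bar q,\dots,\bar1,1,\dots,q$ from
top to bottom, so that a cap joins $\bar i$ to $i$. Next, $\beta$ is placed on
the lower $q$ strands. Finally, for $k=1,\dots,q$ in turn, the strands $\bar k$
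and $k$ cross at a point $a_k$ and then join at a \emph{tip}, enclosing a
teardrop $T_k$. The lower strands are oriented to the right and the upper ones
to the left. At every crossing the descending strand is on top, so the left and
right quadrants are the positive ones.

For $1\le m<q$, let $\gamma_\beta^m$ be the result of the Reidemeister II move
that pushes the lower edge of $T_m$ across and over the strand $m+1$ (Figure
\ref{fig}). Call the new crossings $d$ and $c$, from left to right. The left and
right quadrants are positive at $d$ and negative at $c$. The crossings $a_k$
and $d$ have index $1$, while $c$ and the crossings of $\beta$ have index $0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x=1cm,y=.6cm,thick,>=stealth,
  over/.style={preaction={draw=white,line width=5pt}}]
\draw (1,1) .. controls (.2,1) and (.2,-1) .. (1,-1) -- (1.6,-1);
\draw (1,2) .. controls (-.6,2) and (-.6,-2) .. (1,-2) -- (1.6,-2);
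\draw (1.6,-.6) rectangle (3.2,-2.4);
\node at (2.4,-1.5) {$\beta$};
\draw[rounded corners] (3.2,-1) -- (4,-1) -- (5,1) -- (7,1);
\draw (7,1) .. controls (7.9,1) and (8.1,0) .. (7.6,-1);
\draw[rounded corners] (3.2,-2) -- (8.5,-2) -- (10.5,2) -- (11,2);
\draw (11,2) .. controls (12,2) and (12,-2) .. (11,-2);
\draw[over,rounded corners] (1,1) -- (4,1) -- (6,-3) -- (6.6,-3) -- (7.6,-1);
\draw[over,rounded corners] (1,2) -- (8.5,2) -- (10.5,-2) -- (11,-2);
\draw[->] (3,1) -- (2.4,1);
\draw[->] (3,2) -- (2.4,2);
\draw[->] (3.8,-2) -- (4.4,-2);
\node at (4.05,0) {$a_1$};
\node at (9.05,0) {$a_2$};
\node at (5.3,-2.55) {$d$};
\node at (7.25,-2.5) {$c$};
\node at (6.4,-.3) {$T_1$};
\node at (10.8,0) {$T_2$};
\node at (1.3,.5) {$\bar1$};
\node at (1.3,2.5) {$\bar2$};
\end{tikzpicture}
\caption{The diagram $\gamma^1_\beta$ for $q=2$. Lifting the lower edge of
$T_1$ removes $c$ and $d$ and gives $\gamma_\beta$.}\label{fig}
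\end{figure}

\begin{definition}
Let $S_m(b)$ be the $q\times q$ identity matrix with the block in rows and
columns $m,m+1$ replaced by
$\left(\begin{smallmatrix}b&1\\1&0\end{smallmatrix}\right)$. This matrix is
invertible. If $\beta=\sigma_{m_1}\cdots\sigma_{m_l}$ has crossings
$b_1,\dots,b_l$, its \emph{path matrix} is
$B=S_{m_1}(b_1)\cdots S_{m_l}(b_l)$. Put $W^1=B$ and
\begin{equation}\label{eq:W}
W^{k+1}_{ij}=W^k_{ij}+W^k_{ik}W^k_{kj}\qquad(i,j>k).
\end{equation}
\end{definition}

Expanding the product shows that $B_{ij}$ is a sum over the paths through
$\beta$ from position $i$ on the left to position $j$ on the right that turn
only at top quadrants. Each path contributes the product of its corners from
left to right.

\begin{theorem}\label{thm:discs}
In $\gamma_\beta$ we have $\partial a_k=1+W^k_{kk}$. In $\gamma^m_\beta$ we have
$\partial d=c+W^m_{m,m+1}$.
\end{theorem}

\begin{proof}
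Consider an admissible disc with positive corner $a_k$ in $\gamma_\beta$, or $d$
in $\gamma_\beta^m$. Its negative corners have index $0$. Each negative quadrant
at an index $0$ crossing has one incoming and one outgoing side. Hence the
counterclockwise boundary of the disc either follows the orientation of the
diagram all the way or opposes it all the way. As the disc lies to the left of
its boundary, the local possibilities are these:
\begin{center}
\begin{tabular}{l|c|c}
&follows&opposes\\\hline
quadrant at the positive corner&left&right\\
quadrant at a corner in $\beta$&top&bottom\\
quadrant at a corner at $c$&right&left\\
side of a left cap covered by the disc&inside&outside\\
side of a tip covered by the disc&outside&inside
\end{tabular}
\end{center}

Suppose the boundary opposes the orientation. By the table, the leftmost point
of the disc can only be its positive corner. The boundary leaves this corner
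along the lower edge of a teardrop. From $a_k$ it can only go around $T_k$.
From $d$ it must turn at $c$ and return to $d$, since otherwise it would go on
to $a_m$, which is to the left of $d$. These two discs contribute $1$ and $c$.

Suppose the boundary follows the orientation, and sweep a vertical line from
right to left. Its preimage in the disc consists of arcs, each mapped onto a
vertical segment with top end on a leftward strand and bottom end on a
rightward one. By the table, the positive corner is the only local maximum of
the horizontal coordinate on the disc. So it is the only place where a segment
is born, and in particular the disc does not reach $c$. Two segments never
merge, since that would happen on the outside of a left cap. Thus the ends of
the segments slide along the strands, and the only other events are these:
\begin{itemize}
\item a bottom end may turn at a top quadrant in $\beta$;
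\item a segment that meets a tip in its interior may split in two there;
\item a segment dies by shrinking to a point at a left cap.
\end{itemize}
Conversely, each such history in which all segments eventually die sweeps out
one admissible disc, because the swept strips are glued along a tree. The word
of the disc lists the turns of each bottom end from left to right. After a
split, the upper part is read before the lower part.

For $i,j\ge k$, let $Z^k_{ij}$ be the sum of the words of all histories that
start with the segment $[\bar i,j]$ just to the left of $a_k$. For $k=1$ no tips
remain. The top end stays on $\bar i$, so the bottom end must run back through
$\beta$ to position $i$. Hence $Z^1=B$. For $i,j>k$, a segment $[\bar i,j]$
either passes over $T_k$ or splits at its tip. In the second case the two new
ends run along the edges of $T_k$ and straight through $a_k$, leaving the
segments $[\bar i,k]$ and $[\bar k,j]$. Thus $Z$ satisfies \eqref{eq:W}, and
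$Z=W$.

The left quadrant at $a_k$ starts the segment $[\bar k,k]$, which gives
$W^k_{kk}$. The left quadrant at $d$ starts a segment that becomes
$[\bar m,m+1]$ on passing $a_m$, which gives $W^m_{m,m+1}$.
\end{proof}

Since no crossing has negative index, $H_0(\gamma_\beta)$ is the free algebra on
the crossings of $\beta$ modulo the relations $W^k_{kk}=1$, $1\le k\le q$. We
will use these relations in the following form.

\begin{lemma}\label{lem:elim}
Let $u=(u_1,\dots,u_{m-1},1,0,\dots,0)$ be a row vector over $H_0(\gamma_\beta)$,
and let $y=uB$. If $y_1=\dots=y_{m-1}=0$, then $y_j=W^m_{mj}$ for all $j\ge m$.
In particular $y_m=1$.
\end{lemma}

\begin{proof}
We show for $k=1,\dots,m$ that $y_j=\sum_{i\ge k}u_iW^k_{ij}$ for all $j\ge k$.
For $k=1$ this is the definition of $y$. If it holds for some $k<m$, then
$y_k=0$ and $W^k_{kk}=1$ give $u_k=\sum_{i>k}u_iW^k_{ik}$. Substituting this for
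$u_k$ and using \eqref{eq:W} gives the claim for $k+1$. The case $k=m$ is the
lemma.
\end{proof}

\section{An augmentation of the torus knot}\label{sec:aug}

For the braid $(\sigma_1\cdots\sigma_{q-1})^p$, let $b_{m,n}$ be the crossing
$\sigma_m$ in the $n$th period. Write $e_1,\dots,e_q$ for the standard row
vectors. The path matrix is $P_1\cdots P_p$, where
\begin{equation}\label{eq:P}
P_n=S_1(b_{1,n})\cdots S_{q-1}(b_{q-1,n})=
\begin{pmatrix}
b_{1,n}&\cdots&b_{q-1,n}&1\\
1&&&0\\
&\ddots&&\vdots\\
&&1&0
\end{pmatrix}.
\end{equation}
If $V_n$ denotes the matrix with rows $v_n,\dots,v_{n+q-1}$, then the equation
$V_n=P_nV_{n+1}$ is the linear recurrence
\begin{equation}\label{eq:rec}
v_n=b_{1,n}v_{n+1}+\dots+b_{q-1,n}v_{n+q-1}+v_{n+q}.
\end{equation}
We obtain an augmentation by prescribing a solution of this recurrence. Fix an
infinite field $K$ of characteristic $2$, and let
\[J=\{0,2,3,\dots,q\}\subset\Z_N.\]

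\begin{lemma}\label{lem:vectors}
There are vectors $w_n\in K^q$, $n\in\Z_N$, such that
\begin{enumerate}
\item[(a)] $J$ is the only $q$--element subset of $\Z_N$ whose vectors are
linearly dependent;
\item[(b)] $D_n:=\det(w_n,\dots,w_{n+q-1})=1$ for all $n$, and $w_{p+i}=e_i$ for
$1\le i\le q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assign the vectors $e_1,\dots,e_{q-1}$ and $e_1+\dots+e_{q-1}$ to the elements
of $J$. They are dependent, but any $q-1$ of them are independent. Choose the
other vectors one at a time, each outside the finitely many subspaces spanned
by at most $q-1$ earlier ones. Then (a) holds.

The set $J$ is not a cyclic interval: it contains $0$ and $q$ but not their
successors $1$ and $q+1$, because $p,q\ge2$. So every $D_n$ is non-zero.
Replacing each $w_n$ by $\lambda_nw_n$ multiplies $D_{n+1}/D_n$ by
$\lambda_{n+q}/\lambda_n$. The equations $\lambda_{n+q}=\lambda_nD_n/D_{n+1}$
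have a solution in $K^\times$, since $n\mapsto n+q$ is a single cycle on $\Z_N$
and $\prod_nD_n/D_{n+1}=1$. After this rescaling all the $D_n$ are equal. A
linear change of coordinates taking each $w_{p+i}$ to $e_i$ now gives (b).
Neither step affects (a).
\end{proof}

\begin{proposition}\label{pro:aug}
There is a unital ring homomorphism $\varepsilon\colon H\to K$ such that, for
$1\le n\le p$,
\begin{equation}\label{eq:w}
w_n=\varepsilon(b_{1,n})w_{n+1}+\dots+\varepsilon(b_{q-1,n})w_{n+q-1}+w_{n+q}.
\end{equation}
\end{proposition}

\begin{proof}
Expand $w_n$ in the basis $w_{n+1},\dots,w_{n+q}$. The last coefficient is
$D_n/D_{n+1}=1$ by Cramer's rule; there are no signs in characteristic $2$. So
\eqref{eq:w} defines $\varepsilon$ on the free algebra on the $b_{m,n}$. Since
$w_{p+i}=e_i$, the matrix $\varepsilon(P_1\cdots P_p)$ has rows $w_1,\dots,w_q$.
Its $k$th leading principal minor is
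\[\det(w_1,\dots,w_k,e_{k+1},\dots,e_q)
=\det(w_{p+k+1},\dots,w_N,w_1,\dots,w_k)=1.\]
If $\varepsilon(W^l_{ll})=1$ for all $l<k$, then the first $k-1$ steps of
\eqref{eq:W} are ordinary Gaussian elimination on this matrix, so
$\varepsilon(W^k_{kk})$ equals that minor. By induction
$\varepsilon(W^k_{kk})=1$ for all $k$, and $\varepsilon$ descends to $H$.
\end{proof}

\section{The loop}\label{sec:loop}

Suppose that $\beta=\sigma_m\alpha$ has first crossing $b$. K\'alm\'an's
\emph{conjugation} \cite[section 5]{Ka} is the Legendrian isotopy from
$\gamma_\beta$ to $\gamma_{\alpha\sigma_m}$ that consists of four moves:
\begin{enumerate}
\item the move II from $\gamma_\beta$ to $\gamma_\beta^m$, creating $c$ and $d$;
\item a move III at the triangle with vertices $a_m,c,d$;
\item a move III at the triangle with vertices $a_{m+1},b,d$;
\item a move II$^{-1}$ that cancels $d$ with $b$.
\end{enumerate}
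At the end $c$ is the last crossing of $\alpha\sigma_m$.

\begin{proposition}\label{pro:conj}
Identify the index $0$ homologies of these five diagrams by the holonomy maps.
Then each index $0$ crossing represents the same class for as long as it
exists, and $c=W^m_{m,m+1}$, where $W$ is computed from $\beta$.
\end{proposition}

\begin{proof}
All crossings have index $0$ or $1$. The correction terms of move II contain
$d$, and those of the moves III are products of two vertices of a triangle with
indices $0,1,1$. So all correction terms have positive index, and none can be
added to a crossing of index $0$. The last move fixes the surviving crossings.
Finally, $c+W^m_{m,m+1}$ is a boundary in $\gamma_\beta^m$ by Theorem
\ref{thm:discs}.
\end{proof}

The loop $\Omega_{p,q}$ starts from $(\sigma_1\cdots\sigma_{q-1})^p$ and
conjugates the crossings $b_{1,1},\dots,b_{q-1,1}$ in turn
\cite[section 6]{Ka}. Let $c_1,\dots,c_{q-1}$ be the braid crossings that this
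creates. Using the holonomies, we regard all index $0$ crossings along the loop
as elements of $H$. The final diagram is the initial one with its crossings
renamed, and $\mu_0$ takes each crossing of the final braid to the crossing in
the same place in the initial braid:
\[\mu_0(b_{m,n})=b_{m,n-1}\quad(2\le n\le p),\qquad \mu_0(c_m)=b_{m,p}.\]
We may therefore extend the notation by setting
\[b_{m,n}=\mu_0^{1-n}(b_{m,1})\qquad\text{for all }n\in\Z,\]
and then $b_{m,p+1}=c_m$. Formula \eqref{eq:P} now defines an invertible matrix
$P_n$ over $H$ for every $n\in\Z$, and $\mu_0(P_n)=P_{n-1}$.

\section{\boldmath The order divides $p+q$}\label{sec:upper}

\begin{proposition}\label{pro:key}
For every $n\in\Z$,
\begin{equation}\label{eq:key}
e_1P_nP_{n+1}\cdots P_{n+p}=e_q.
\end{equation}
\end{proposition}

\begin{proof}
By applying powers of $\mu_0$, we may assume $n=1$. For $1\le m\le q$, let
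$B^{(m)}$ be the path matrix of the braid after $m-1$ conjugations, and put
\[y^{(m)}=e_1P_1\cdots P_p\,S_1(c_1)\cdots S_{m-1}(c_{m-1}).\]
We must show that $y^{(q)}=e_q$. Deleting the first $m-1$ elementary factors of
this matrix product leaves $B^{(m)}$, so
\[y^{(m)}=e_1S_1(b_{1,1})\cdots S_{m-1}(b_{m-1,1})\,B^{(m)}
=(b_{1,1},\dots,b_{m-1,1},1,0,\dots,0)\,B^{(m)}.\]
Suppose that $m<q$ and that the first $m-1$ entries of $y^{(m)}$ vanish, as they
do vacuously for $m=1$. By Lemma \ref{lem:elim} and Proposition \ref{pro:conj},
applied to the braid after $m-1$ conjugations, the next two entries are $1$ and
$c_m$. Since
\[(1,\;c_m)\begin{pmatrix}c_m&1\\1&0\end{pmatrix}=(0,\;1),\]
the vector $y^{(m+1)}=y^{(m)}S_m(c_m)$ begins with $m$ zeros followed by a $1$.
By induction, $y^{(q)}=e_q$.
\end{proof}

In other words, the new period is read off from the first row of the path
matrix: $c_m=(P_1\cdots P_p)_{1,m+1}$. This is one of the formulas of
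\cite[Proposition 6.2]{Ka}, and it turns out to be the only one needed.

Define invertible matrices $V_n$ over $H$ by $V_{p+1}=I$ and $V_n=P_nV_{n+1}$
for all $n\in\Z$. Let $v_n$ be the first row of $V_n$. By the shape of $P_n$,
the rows of $V_n$ are $v_n,\dots,v_{n+q-1}$, and \eqref{eq:rec} holds for all
$n$.

\begin{theorem}\label{thm:upper}
We have $v_{n+N}=v_n$ for all $n$, and $\mu_0^N$ is the identity.
\end{theorem}

\begin{proof}
By \eqref{eq:key},
\[v_n=e_1P_n\cdots P_{n+p}V_{n+p+1}=e_qV_{n+p+1}=v_{n+p+q}.\]
So $V_n$ is $N$--periodic, and hence so is $P_n=V_nV_{n+1}^{-1}$. This says that
$\mu_0^N$ fixes every $b_{m,n}$, and these generate $H$.
\end{proof}

\begin{example}
For the trefoil $(p,q)=(3,2)$, write $b_n=b_{1,n}$. The first row of $P_1P_2P_3$
is $(b_1+b_3+b_1b_2b_3,\;1+b_1b_2)$. Thus $b_{n+3}=1+b_nb_{n+1}$ for all $n$,
and this sequence has period $5$.
\end{example}

\section{\boldmath $p+q$ divides the order}\label{sec:lower}

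\begin{proposition}\label{pro:lower}
For $n\in\Z$, we have $\varepsilon(b_{1,n})=0$ if and only if $N$ divides $n$.
\end{proposition}

\begin{proof}
The sequences $\varepsilon(v_n)$ and $w_n$ agree for $p+1\le n\le N$. Running
\eqref{eq:rec} and \eqref{eq:w} downward shows that they agree for
$1\le n\le N$. Both are $N$--periodic, so they agree everywhere. Applying
$\varepsilon$ to \eqref{eq:rec} now gives \eqref{eq:w} for every $n\in\Z$.

As $w_{n+1},\dots,w_{n+q}$ is a basis, the coefficient $\varepsilon(b_{1,n})$
vanishes exactly when $w_n,w_{n+2},\dots,w_{n+q}$ are dependent. By Lemma
\ref{lem:vectors}(a), this happens exactly when $J+n=J$ in $\Z_N$. That holds if
$N\mid n$. Conversely, if $J+n=J$, then summing the elements of both sets gives
$qn\equiv0\pmod N$, and $q$ is prime to $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:upper}, $\mu_0^N$ is the identity. If $\mu_0^r$ is the
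identity, then $b_{1,r}=b_{1,0}$, so $N\mid r$ by Proposition \ref{pro:lower}.
Hence the order of $\mu_0$ is $N=p+q$.
\end{proof}

\end{document}
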